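\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cir}{\mathord{\bigcirc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\GL}{GL}
\begin{document}

\begin{center}
{\large\bf ON CHARACTERIZING PARTITION FUNCTIONS FOR 3-GRAPHS\\ BY A SINGLE JOIN MATRIX}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
A {\em $3$-graph} is a connected cubic graph with a cyclic order of the half-edges at every vertex.
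Regts, Schrijver, and Sevenster proved that a function $f$ on 3-graphs is the partition function of a real vertex model exactly when all its `$k$-join matrices' are positive semidefinite.
We show that one matrix suffices: if $k\geq4$ is even, the value of $f$ on the vertexless loop lies in $[0,k+1]$, and its value on the theta graph is nonnegative, then only the $k$-th matrix is needed.
The bound $k+1$ is best possible.
We also answer their question whether the join can be replaced by its signed version.
It can if $f$ is antisymmetric, with the same bound.
For general $f$ it can, except precisely for the loop values $1,\ldots,5$.

The main new step is that all relations among the orthogonal invariants of a cyclic 3-tensor are $k$-joins with one fixed relation.
We further use the theorems of Hanlon--Wales and Kempf--Ness.}

\section{Introduction}

We follow the terminology of Regts, Schrijver, and Sevenster \cite{RSS}.
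A {\em cubic cyclic graph} is a cubic graph, possibly with loops and parallel edges, together with a cyclic order of the three half-edges at every vertex.
The vertexless loop $\cir$ may occur as a component.
The connected ones are the {\em $3$-graphs}.
Let $\GG'$ be the collection of cubic cyclic graphs and $\GG$ that of 3-graphs, up to isomorphism.
With disjoint union as product, $\GG'$ is the monomial basis of the polynomial algebra $\oR[\GG]$.
Every $f:\GG\to\oR$ is extended to an algebra homomorphism $\oR[\GG]\to\oR$.

For $n\in\oZ_+=\{0,1,2,\ldots\}$, put $[n]:=\{1,\ldots,n\}$ and let $W_n:=((\oR^n)^{\otimes3})^{C_3}$ be the space of cyclically invariant 3-tensors.
An element $c$ of $W_n$ is a real {\em vertex model} (de la Harpe and Jones \cite{HJ}), and its {\em partition function} is
\begin{equation}
f_c(G):=\sum_{\varphi:E(G)\to[n]}\ \prod_{v\in V(G)}c_{\varphi(e_1)\varphi(e_2)\varphi(e_3)},
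\end{equation}
where $e_1,e_2,e_3$ lists the edges at $v$ cyclically.
In particular $f_c(\cir)=n$.
We call the functions $f_c$ {\em real partition functions}.
Let $\vartheta$ be the theta graph, with the cyclic orders chosen so that $f_c(\vartheta)=\sum_{i,j,l}c_{ijl}^2$.

Two graphs $G,H\in\GG'$ can be joined as follows.
Take a sequence $u_1,\ldots,u_k$ of distinct vertices of $G$ and a sequence $v_1,\ldots,v_k$ of distinct vertices of $H$.
For each $i$, delete $u_i$ and $v_i$, and connect the half-edges at $u_i$ to those at $v_i$ along a bijection.
Three of the six bijections preserve the cyclic order and three reverse it.
Give the former weight $\frac13$ and the latter weight $0$.
The {\em $k$-join} $G\vee_kH\in\oR[\GG]$ is the sum of the resulting graphs over all choices, each multiplied by the product of its $k$ weights.
Using the weights $\frac16$ and $-\frac16$ instead gives the {\em signed $k$-join} $G\vee_k^-H$.
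Both are extended bilinearly.
Define
\begin{equation}
M_{f,k}:=\big(f(G\vee_kH)\big)_{G,H\in\GG'}\qquad\text{and}\qquad
M^-_{f,k}:=\big(f(G\vee^-_kH)\big)_{G,H\in\GG'}.
\end{equation}

The theorem of \cite{RSS} says that $f$ is a real partition function if and only if $M_{f,k}$ is positive semidefinite for {\em every} $k$ (`weak reflection positivity').
We show that one value of $k$ is enough.

\begin{theorem}\label{t1}
Let $k\geq4$ be even, and let $f:\GG\to\oR$ satisfy $0\leq f(\cir)\leq k+1$.
Then $f$ is a real partition function if and only if $f(\vartheta)\geq0$ and $M_{f,k}$ is positive semidefinite.
\end{theorem}

Here $f(\cir)$ is not assumed to be an integer.

It is asked in \cite{RSS} whether the $k$-join can be replaced by the signed $k$-join, which is modelled on the vertex product of Duzhin, Kaishev, and Chmutov \cite{DKC}.
Call $f$ {\em antisymmetric} if reversing the cyclic order at one vertex changes the sign of $f$.
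For $G\in\GG'$, let $G^+$ be the average of the $2^{|V(G)|}$ graphs obtained by reversing the cyclic orders at a subset $X$ of $V(G)$.
Let $G^-$ be the same average taken with signs $(-1)^{|X|}$.

\begin{theorem}\label{t2}
Let $k\geq4$ be even, and let $f:\GG\to\oR$ satisfy $0\leq f(\cir)\leq k+1$.
\begin{itemize}
\item[\rm(i)] If $f$ is antisymmetric, then $f$ is a real partition function if and only if $f(\vartheta)\geq0$ and $M^-_{f,k}$ is positive semidefinite.
\item[\rm(ii)] If $f(\cir)\notin\{1,\ldots,5\}$, then $f$ is a real partition function if and only if $f(\vartheta^-)\geq0$ and both $M^-_{f,7}$ and $M^-_{f,k}$ are positive semidefinite.
\end{itemize}
\end{theorem}

The next theorem shows that $k+1$ cannot be replaced by any larger real number in these statements, and that the five exceptions are needed.

\begin{theorem}\label{t3}
Let $k\geq2$ be even and $t\in\oR$.
In each of the following cases there is an $f:\GG\to\oR$ with $f(\cir)=t$ that has the stated property but is not a real partition function.
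\begin{itemize}
\item[\rm(i)] For $t>k+1$ with $t\notin\oZ$: $f$ vanishes on $\GG\setminus\{\cir\}$, and $M_{f,j}$ and $M^-_{f,j}$ are positive semidefinite for all $j\leq k$ and for all odd $j$.
\item[\rm(ii)] For $t\geq2k+4$ with $t\in\oZ$: $M_{f,j}$ and $M^-_{f,j}$ are positive semidefinite for all $j\leq k$.
\item[\rm(iii)] For $t\in\{1,\ldots,5\}$: $M^-_{f,j}$ is positive semidefinite for all $j$.
\end{itemize}
\end{theorem}

The conditions $f(\vartheta)\geq0$, $f(\vartheta^-)\geq0$, and $f(\cir)\geq0$ are instances of positivity for 1- and 2-joins, since
\begin{equation}\label{small}
\vartheta\vee_1\vartheta=4\vartheta,\qquad
\vartheta\vee^-_1\vartheta=4\vartheta^-,\qquad
\vartheta^-\vee_2\vartheta^-=\vartheta^-\vee^-_2\vartheta^-=4\tbinom{\cir}{3}.
\end{equation}
So for each integer $n\geq4$, the least $K$ such that positive semidefiniteness of $M_{f,1},\ldots,M_{f,K}$ characterizes the real partition functions among all $f$ with $f(\cir)\leq n$ is exactly $2\lfloor n/2\rfloor$.
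Moreover, Theorem \ref{t3}(iii) and the following corollary answer the question of \cite{RSS} completely.

\begin{corollary}
Let $f:\GG\to\oR$ be antisymmetric or satisfy $f(\cir)\notin\{1,\ldots,5\}$.
Then $f$ is a real partition function if and only if $M^-_{f,k}$ is positive semidefinite for every $k$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{der} below.
For sufficiency, \eqref{small} gives $f(\cir)\geq0$ and $f(\vartheta^-)\geq0$, and $f(\vartheta)=f(\vartheta^-)$ if $f$ is antisymmetric.
Now apply Theorem \ref{t2} with $k$ large.
\end{proof}

A {\em weight system} is an antisymmetric function satisfying the IHX-equation, the diagrammatic form of the Jacobi identity.
Consider a real Lie algebra with a positive definite invariant form.
The partition function of its structure tensor in an orthonormal basis is a weight system, which we call {\em compact}.

\begin{corollary}
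Let $k\geq4$ be even.
A weight system $f$ with $0\leq f(\cir)\leq k+1$ is compact if and only if $f(\vartheta)\geq0$ and $M^-_{f,k}$ is positive semidefinite.
The bound $k+1$ is best possible.
\end{corollary}

\begin{proof}
By Theorem \ref{t2}(i), the conditions hold if and only if $f=f_c$ with $c$ real.
As $f$ is antisymmetric, we may replace $c$ by its alternating part.
As in \cite{RSS}, the IHX-equation makes the sum of the squares of the entries of the Jacobi tensor of $c$ vanish.
So $c$ defines a Lie algebra.
Finally, the functions in Theorem \ref{t3}(i) are weight systems.
\end{proof}

The earlier characterizations of real vertex models by Szegedy \cite{Sz}, Schrijver \cite{S08}, and Regts, Schrijver, and Sevenster \cite{RSS,RSS2} impose positivity for gluings of all orders.
In \cite{RSS}, a relation among graphs with $d$ vertices is handled with the $d$-join, so that unboundedly many joins are used even when $f(\cir)$ is fixed.
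Over $\oC$, a single local relation suffices (Schrijver \cite{S15}; cf.\ \cite{DGLRS,LZ}), but it has to be inserted at any prescribed place in a graph.
A join only gives the sum over all places, and Lemma \ref{onto} shows that these sums already give every relation.
The recent theorem of Whistler \cite{Wh} goes in a different direction: it characterizes mixed partition functions by the ranks of the connection matrices of all orders.

From \cite{RSS} we take the description of joins by derivatives, the use of the Hanlon--Wales theorem \cite{HW} to prove that $f(\cir)$ is an integer, and the plan of first finding a complex model.
To make the model real we adapt the proof of the Procesi--Schwarz theorem \cite{PS}, as signed joins do not supply its hypothesis.

We leave open how far the range in Theorem \ref{t1} extends if $f(\cir)$ is {\em assumed} to be an integer.
By Theorem \ref{t3}(ii), only the values $k+2,\ldots,2k+3$ are undecided.

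Sections \ref{s2}--\ref{s5} contain the lemmas from which Theorems \ref{t1} and \ref{t2} are derived in Section \ref{s6}.
Theorem \ref{t3} is proved in Section \ref{s7}.

\section{The polynomials $p_n(G)$ and partitions}\label{s2}

We have an orthogonal decomposition $W_n=W_n^+\oplus W_n^-$ into symmetric and alternating tensors, and we write its elements as $s+a$ accordingly.
Inner products $\langle.,.\rangle$ are extended {\em bilinearly} to complexifications.
For $w\in W_n$, define the symmetric matrix $L(w)$ by
\begin{equation}
L(w)_{ij}:=\sum_{u,v}w_{iuv}w_{juv}.
\end{equation}
Inserting $L(w)$ on an edge corresponds to inserting a suitably oriented digon in that edge.

Let $\OO(U)$ denote the algebra of real polynomials on a real vector space $U$.
Define the algebra homomorphism $p_n:\oR[\GG]\to\OO(W_n)$ by $p_n(G)(c):=f_c(G)$.
The first fundamental theorem of invariant theory gives (cf.\ \cite{GW,RSS})
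\begin{equation}\label{fft}
p_n(\oR[\GG])=\OO(W_n)^{O(n)}.
\end{equation}
For $q\in\OO(W_n)$, let $\nabla^kq(c)\in W_n^{\otimes k}$ be the tensor of $k$-th derivatives at $c$, and let $\nabla_-^kq(c)$ be its projection to $(W_n^-)^{\otimes k}$.
Deleting a sequence of $k$ distinct vertices from $G$ leaves $3k$ open ends, and hence gives a tensor in $(\oR^n)^{\otimes3k}$ depending on $c$.
By the product rule, $\nabla^kp_n(G)(c)$ is the sum of these tensors over all sequences, projected to $W_n^{\otimes k}$.
The projections to $W_n$ and $W_n^-$ are $\frac13\sum_{\pi\in C_3}\pi$ and $\frac16\sum_{\pi\in S_3}\sgn(\pi)\pi$.
So for $\alpha,\beta\in\oR[\GG]$:
\begin{equation}\label{der}
\begin{aligned}
p_n(\alpha\vee_k\beta)&=\langle\nabla^kp_n(\alpha),\nabla^kp_n(\beta)\rangle,\\
p_n(\alpha\vee^-_k\beta)&=\langle\nabla_-^kp_n(\alpha),\nabla_-^kp_n(\beta)\rangle.
\end{aligned}
\end{equation}
The first of these identities is Lemma 3 of \cite{RSS}.

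Let $A$ be the subalgebra of $\oR[\GG]$ generated by $\GG\setminus\{\cir\}$, so that $\oR[\GG]=A[\cir]$.
For $\alpha\in\oR[\GG]$ and $x\in\oR$, let $\alpha|_x\in A$ arise by substituting $x$ for $\cir$.
For even $d$, let $A_d\subseteq A$ be spanned by the graphs with $d$ vertices.

We next decompose $A_d$.
For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts, and put
\begin{equation}
h_\lambda(x):=\prod_{(i,j)\in\lambda}(x+2j-i-1),
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$.
Partitions are added and doubled part by part.
For a set $Z$ of even size, let $\MM(Z)$ be the set of perfect matchings on $Z$.
Let $B_Z(x)$ be the $\MM(Z)\times\MM(Z)$ matrix with entries $x^{\comp(M,M')}$, where $\comp(M,M')$ counts the components of $M\cup M'$.
We use the following (Hanlon and Wales \cite[Theorem 3.1]{HW}; cf.\ \cite[Chapter VII]{Mac}):
\begin{equation}\label{hw}
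\oR^{\MM(Z)}=\bigoplus_{\lambda\vdash|Z|/2}S^{2\lambda},
\quad\text{and $B_Z(x)$ acts on $S^{2\lambda}$ as the scalar $h_\lambda(x)$.}
\end{equation}
Here the sum is orthogonal, and $S^{2\lambda}$ is the irreducible module of shape $2\lambda$ for the symmetric group on $Z$.

Split $[3d]$ into $d$ consecutive triples.
Let $Q_d\subseteq S_{3d}$ be the group of the $3^dd!$ permutations that map triples to triples and preserve their cyclic orders.
Contracting the triples turns $M\in\MM([3d])$ into a graph $G_M$, and the isomorphism classes correspond to the $Q_d$-orbits.
So $u\mapsto G_u:=\sum_Mu_MG_M$ identifies the $Q_d$-invariant vectors in $\oR^{\MM([3d])}$ with $A_d$.
We give $A_d$ the inner product $[G_u,G_v]:=d!\,u\T v$.
Then \eqref{hw} yields an orthogonal decomposition
\begin{equation}
A_d=\bigoplus_{\lambda\vdash3d/2}A^\lambda,\qquad\text{where }A^\lambda\cong(S^{2\lambda})^{Q_d}.
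\end{equation}
We denote the component of $\alpha$ in $A^\lambda$ by $\alpha_\lambda$.

For $\gamma\in A_k$, define the $\oR[\cir]$-linear operator $D_\gamma$ on $\oR[\GG]$ by $D_\gamma\alpha:=\frac1{k!}\,\gamma\vee_k\alpha$.
By \eqref{der},
\begin{equation}\label{op}
p_n(D_\gamma\alpha)=p_n(\gamma)(\partial)\,p_n(\alpha),
\end{equation}
where $q(\partial)$ arises from $q$ by replacing orthonormal coordinates by partial derivatives.
As in \cite{RSS}, the definition of the join gives $G_M\vee_dG_{M'}=d!\,3^{-d}\sum_{\pi\in Q_d}\cir^{\comp(M,\pi M')}$.
Hence $G_u\vee_dG_v=d!^2\,u\T B_{[3d]}(\cir)v$ for invariant $u$ and $v$, and therefore
\begin{equation}\label{pair}
D_\alpha\beta=D_\beta\alpha=h_\lambda(\cir)\,[\alpha,\beta]\qquad\text{for $\alpha\in A_d$ and $\beta\in A^\lambda\subseteq A_d$.}
\end{equation}

For $n\in\oZ_+$ we have $h_\lambda(n)>0$ if $\ell(\lambda)\leq n$, and $h_\lambda(n)=0$ otherwise.
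Also, $q(\partial)q>0$ for every nonzero homogeneous real polynomial $q$.
So \eqref{op} and \eqref{pair} give the second fundamental theorem in the form
\begin{equation}\label{ker}
I_n:=A\cap\ker p_n=\bigoplus_{\ell(\lambda)>n}A^\lambda.
\end{equation}
In particular, $p_N$ is injective on $A_d$ if $N\geq3d/2$.
Hence an identity in $\oR[\GG]$ can be verified by applying $p_N$ for all large $N$.
This gives \eqref{small}, and also $D_\beta D_\gamma=D_{\beta\gamma}$.

Extend $G\mapsto G^-$ linearly, so that $p_N(\gamma^-)(s+a)=p_N(\gamma)(a)$.
Call $\gamma$ {\em alternating} if $\gamma=\gamma^-$.
Then \eqref{der} gives
\begin{equation}\label{same}
\gamma\vee_k^-\alpha=\gamma\vee_k\alpha\qquad\text{for alternating $\gamma$ and all $\alpha$.}
\end{equation}

Let $g\in\GL(N)$ act on $\OO(W_N)$ by sending the coordinate $w(e_i,e_j,e_l)$ to $w(ge_i,ge_j,ge_l)$, where $e_1,\ldots,e_N$ is the standard basis.
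Highest weights refer to the upper triangular matrices.
For nonzero $\alpha\in A_d$, the {\em leading partition} $\lp(\alpha)$ is the lexicographically largest $\lambda$ with $\alpha_\lambda\neq0$.
The next lemma uses an argument familiar from zonal polynomials (cf.\ \cite[Chapter VII]{Mac}).

\begin{lemma}\label{lead}
{\rm(i)} For nonzero $\beta\in A_d$ and $\gamma\in A_k$ one has $\lp(\beta\gamma)=\lp(\beta)+\lp(\gamma)$.

\noindent
{\rm(ii)} Let $\mu\vdash3k/2$ and $N\geq3k/2$.
If $\OO(W_N^-)$ has a highest weight vector of weight $2\mu$, then $A^\mu$ contains a nonzero alternating element.
\end{lemma}

\begin{proof}
Let $N\geq3d/2$.
Send each $M\in\MM([3d])$ to the $O(N)$-invariant tensor in $(\oR^N)^{\otimes3d}$ that has a Kronecker delta for each edge of $M$.
This map is $S_{3d}$-equivariant.
It is injective, as its Gram matrix is $B_{[3d]}(N)$.
By Schur--Weyl duality, it sends $S^{2\lambda}$ into the $\GL(N)$-isotypic component of highest weight $2\lambda$.
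Hence the irreducible module of highest weight $2\lambda$ has a nonzero $O(N)$-fixed vector, and $p_N(A^\lambda)$ lies in the isotypic component of $\OO(W_N)$ of highest weight $2\lambda$.

For (ii), take a nonzero $O(N)$-fixed vector in the irreducible module generated by the given highest weight vector.
By \eqref{fft}, it equals $p_N(\gamma)$ for some $\gamma\in A_k$.
Injectivity of $p_N$ on $A_k$ gives $\gamma\in A^\mu$ and $\gamma=\gamma^-$.

For (i), take $N$ large and first let $0\neq\alpha\in A^\lambda$.
All weights occurring in $p_N(\alpha)$ are lexicographically at most $2\lambda$.
Suppose that all are smaller.
The sum of the weight spaces below $2\lambda$ is stable under lower triangular matrices.
Every invertible matrix is a lower triangular matrix times an orthogonal one, and $p_N(\alpha)$ is $O(N)$-fixed.
So the module generated by $p_N(\alpha)$ has no vector of weight $2\lambda$, a contradiction.
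It follows that for any nonzero $\alpha\in A_d$, the largest weight occurring in $p_N(\alpha)$ is $2\lp(\alpha)$.
Since $\OO(W_N)$ is a domain, largest weights add under multiplication.
\end{proof}

\section{Integrality of $f(\cir)$}\label{s3}

We need alternating elements of $A_k$ whose partitions have many parts.
We will see in Section \ref{s7} that $k+2$ parts is the maximum.

\begin{lemma}\label{exist}
Let $k\geq4$ be even, and let $m=3$ or $5\leq m\leq k+2$.
Then there is a partition $\mu\vdash3k/2$ with $\ell(\mu)=m$ and $\mu_4\leq1$ such that $A^\mu$ contains a nonzero alternating element.
\end{lemma}

\begin{proof}
Write $m=2r+1$ with $r\geq1$, or $m=2r+2$ with $r\geq2$.
So $2r\leq k$.
For $N$ large, we give a highest weight vector $P\in\OO(W_N^-)$ of degree $2r$, whose weight is twice a partition of the form $(b,1^{m-1})$.
Then Lemma \ref{lead}(ii), applied to the highest weight vector $a_{123}^{\,k-2r}P$, finishes the proof.

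If $m=2r+1$, take $P:=\det(a_{1ij})_{i,j=2}^m$.
This is the determinant of the skew form $a(e_1,.,.)$ on the $2r$-dimensional space $\oR^m/\oR e_1$.
So it is a nonzero highest weight vector, of weight $2(r,1^{2r})$.

Now let $m=2r+2$.
Consider the exterior algebra on $\psi_1,\ldots,\psi_m,\chi_1,\ldots,\chi_m$.
For a commuting variable $t$, put $\eta_i:=\psi_i+t\chi_i$, and define $\omega_p$ and $\sigma_p$ by
\begin{equation}
\sum_{i<j<l\leq m}a_{ijl}\eta_i\eta_j\eta_l=\sum_{p=0}^3\omega_pt^p,\qquad
\sum_{i<j\leq m}a_{1ij}\eta_i\eta_j=\sum_{p=0}^2\sigma_pt^p.
\end{equation}
Let $P(a)$ be the coefficient of $\psi_1\cdots\psi_m\chi_1\cdots\chi_m$ in
\begin{equation}\label{grass}
\omega_0\omega_1\omega_2\omega_3(\sigma_0\sigma_2)^{r-2}.
\end{equation}
Let $g$ be upper triangular, with leading $m\times m$ block $g'$.
Applying $g$ amounts to substituting $g'\psi$ and $g'\chi$ for $\psi$ and $\chi$, and multiplying each $\sigma_p$ by $g_{11}$.
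So $g$ multiplies $P$ by $g_{11}^{2r-4}\det(g')^2$.
Hence $P$ is a highest weight vector of weight $2(r-1,1^{2r+1})$, provided that $P\neq0$.

To see that $P\neq0$, let $a_{234}=a_{156}=a_{178}=\cdots=a_{1,m-1,m}=1$, and let all other $a_{ijl}$ with $i<j<l$ be $0$.
Then $\sum_p\sigma_pt^p=\eta_5\eta_6+\cdots+\eta_{m-1}\eta_m$, a sum over $r-1$ pairs of indices.
Writing $\eta_2\eta_3\eta_4=\sum_p\tau_pt^p$ and $\sigma_{-1}=\sigma_3=0$, we have $\omega_p=\tau_p+\psi_1\sigma_p+\chi_1\sigma_{p-1}$.
The product \eqref{grass} has top degree, so each nonzero term in it contains all six generators with index $2$, $3$, or $4$.
These must come from $\tau_0\tau_3$ or from $\tau_1\tau_2=-3\tau_0\tau_3$.
So \eqref{grass} equals
\begin{equation}\label{grass2}
\begin{aligned}
&\psi_1\chi_1\big(\tau_0\tau_3(\sigma_1^2-\sigma_0\sigma_2)+\tau_1\tau_2\sigma_0\sigma_2\big)(\sigma_0\sigma_2)^{r-2}\\
&\qquad=\psi_1\chi_1\tau_0\tau_3(\sigma_1^2-4\sigma_0\sigma_2)(\sigma_0\sigma_2)^{r-2}.
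\end{aligned}
\end{equation}
Let $\Pi$ be the product of $\psi_i\psi_{i+1}\chi_i\chi_{i+1}$ over $i=5,7,\ldots,m-1$.
Then
\begin{equation}
(\sigma_0\sigma_2)^{r-1}=(r-1)!^2\,\Pi,\qquad
\sigma_1^2(\sigma_0\sigma_2)^{r-2}=-2(r-1)(r-2)!^2\,\Pi.
\end{equation}
For the second equality, note that by parity both factors $\sigma_1$ must use the same pair, and that $(\psi_i\chi_{i+1}+\chi_i\psi_{i+1})^2=-2\psi_i\psi_{i+1}\chi_i\chi_{i+1}$.
Thus the two contributions to \eqref{grass2} have the same sign, and $P(a)\neq0$.
\end{proof}

\begin{lemma}\label{int}
Let $k\geq4$ be even and $0\leq f(\cir)\leq k+1$.
If $M_{f,k}$ or $M^-_{f,k}$ is positive semidefinite, then $f(\cir)\in\oZ_+$.
\end{lemma}

\begin{proof}
Suppose that $x:=f(\cir)$ is not an integer, so $0<x<k+1$.
For $m\in\{k+1,k+2\}$, take $\mu$ as in Lemma \ref{exist}.
By \eqref{pair} and \eqref{same}, $h_\mu(x)\geq0$.
Each box of $\mu$ outside the first column lies in one of the first three rows, and so contributes a factor at least $x$.
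Hence $x(x-1)\cdots(x-m+1)>0$ for both values of $m$.
But the quotient of these two products is $x-k-1<0$.
\end{proof}

\section{A $k$-join lemma}\label{s4}

By \eqref{ker}, $I_n$ consists of all relations, of all degrees, among the polynomials $p_n(G)$ with $G\neq\cir$.
The following lemma writes each of them as a $k$-join with one fixed relation.

\begin{lemma}\label{onto}
Let $k\geq4$ be even and $n\in\{0,1,\ldots,k+1\}$.
Then there is an alternating $\gamma\in A_k\cap I_n$ such that
\begin{equation}\label{image}
I_n=\{(\gamma\vee_k\alpha)|_n\ :\ \alpha\in A\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{der}, the inclusion $\supseteq$ holds for any $\gamma\in A_k\cap I_n$.

First assume $n\geq1$.
Lemma \ref{exist} gives a nonzero alternating $\gamma\in A^\mu\subseteq A_k$ with
\begin{equation}\label{rows}
n+1\leq\ell(\mu)\leq n+2.
\end{equation}
(Take $m=n+2$ if $n\in\{1,3\}$, and $m=n+1$ otherwise.)
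So $\gamma\in I_n$.
If \eqref{image} fails, then for some $d$ there is a nonzero $\beta\in A_d\cap I_n$ with
\begin{equation}\label{orth}
[(D_\gamma\alpha)|_n,\beta]=0\qquad\text{for all }\alpha\in A_{d+k}.
\end{equation}
Put $\lambda:=\lp(\beta)$, $\nu:=\lambda+\mu$, and $\alpha:=(\beta_\lambda\gamma)_\nu$.
Then $\ell(\lambda)\geq n+1$ by \eqref{ker}, and $\alpha\neq0$ by Lemma \ref{lead}(i).

Extend $[.,.]$ bilinearly over $\oR[\cir]$.
For each $\kappa\vdash3d/2$, applying \eqref{pair} twice gives
\begin{equation}
h_\kappa(\cir)\,[D_\gamma\alpha,\beta_\kappa]=D_{\beta_\kappa}D_\gamma\alpha=D_{\beta_\kappa\gamma}\alpha=h_\nu(\cir)\,[\alpha,\beta_\kappa\gamma].
\end{equation}
If $\kappa\neq\lambda$ and $\beta_\kappa\neq0$, then $\lp(\beta_\kappa\gamma)=\kappa+\mu<\nu$, so the right-hand side is $0$.
Dividing by $h_\kappa(\cir)$ and summing over $\kappa$, we obtain the polynomial identity
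\begin{equation}\label{quot}
[D_\gamma\alpha,\beta]=\frac{h_\nu(\cir)}{h_\lambda(\cir)}\,[\alpha,\alpha]
=[\alpha,\alpha]\prod_{(i,j)\in\nu\setminus\lambda}(\cir+2j-i-1).
\end{equation}
A factor vanishes at $\cir=n$ only if $i=n+2j-1$.
By \eqref{rows}, all boxes of $\nu\setminus\lambda$ have $i\leq n+2$, so this can only be the box $(n+1,1)$.
That box, however, belongs to $\lambda$.
So \eqref{quot} is nonzero at $\cir=n$, contradicting \eqref{orth}.

Next assume $n=0$.
Put $\rho:=\vartheta^-$, $\Delta:=D_\rho$, and $\gamma:=\rho^{k/2}$, so that $D_\gamma=\Delta^{k/2}$.
Since $I_0=\bigoplus_{d>0}A_d$ and $\Delta$ lowers the number of vertices by $2$, it suffices to show that $R:=\{(\Delta\alpha)|_0:\alpha\in A\}$ contains $A_d$ for each $d>0$.

Under $p_N$, the element $\rho$ becomes $\langle a,a\rangle$, and $\Delta$ becomes the Laplacian of the $\binom N3$-dimensional space $W_N^-$.
Say that $\beta\in A$ has {\em type $e$} if each $p_N(\beta)$ is homogeneous of degree $e$ in $a$.
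Splitting each vertex into its symmetric and alternating part shows that $A$ is graded by type.
For $\beta$ of type $e$ and $j\geq0$, the product rule for the Laplacian gives
\begin{equation}
\Delta(\rho^{j+1}\beta)=2(j+1)\big(\tbinom{\cir}{3}+2e+2j\big)\rho^j\beta+\rho^{j+1}\Delta\beta.
\end{equation}
Here $(\Delta\beta)|_0$ has type $e-2$, and is $0$ if $e<2$.
By induction on $e$ it follows that $\rho^j\beta\in R$ whenever $e+j>0$.
So $R$ contains all elements of positive type.

The elements of type $0$ in $A_d$ are spanned by the $G^+$.
As $d>0$, we can insert a digon with two antisymmetrized vertices in an edge of $G^+$.
This gives an $\alpha\in A$ such that $p_N(\alpha)$ arises from $p_N(G^+)$ by inserting $L(a)$ on that edge.
The Laplacian of $L(a)$ is a constant $O(N)$-invariant matrix of trace $2\binom N3$, hence it is $\frac13(N-1)(N-2)$ times the identity.
So $(\Delta\alpha)|_0=\frac23G^+$, and $G^+\in R$.
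\end{proof}

\section{Minimal vectors}\label{s5}

Let $U$ be $W_n$ or $W_n^+$, with complexification $U_\oC$, and let $\Gamma:=O(n,\oC)$.
Call $c\in U_\oC$ {\em minimal} if $\langle\xi c,\overline c\rangle=0$ for all $\xi$ in the Lie algebra of $\Gamma$.
We use the Kempf--Ness theorem \cite{KN} in the following form (cf.\ \cite{PS,Schw}).
\begin{itemize}
\item[(a)] Every $\oR$-algebra homomorphism $\OO(U)^{O(n)}\to\oC$ is evaluation at a minimal vector, and this vector is unique up to the action of the real group $O(n)$.
\item[(b)] If $c$ is minimal, then $\Gamma c$ is Zariski closed, and the stabilizer of $c$ in $\Gamma$ is the complexification of its stabilizer in $O(n)$.
\end{itemize}
The following lemma isolates what we need from the method of Procesi and Schwarz \cite{PS}.

\begin{lemma}\label{grad}
Let $c=y+\ii z$ be minimal, with $y,z\in U$, and let $q(c)$ be real for all $q\in\OO(U)^{O(n)}$.
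Then there is a $g\in O(n)$ with $gy=y$ and $gz=-z$.
Moreover, there are $q_1,q_2\in\OO(U)^{O(n)}$ with
\begin{equation}
q_1(c)=q_2(c)=0,\qquad\nabla q_1(c)=y,\qquad\nabla q_2(c)=\ii z.
\end{equation}
\end{lemma}

\begin{proof}
The vector $\overline c$ is minimal too, and all invariants agree on $c$ and $\overline c$.
So (a) gives $g\in O(n)$ with $gc=\overline c$.

By (b), the orbit $\Gamma c$ is a smooth closed subvariety of $U_\oC$.
If $J$ is its ideal, then taking gradients identifies $J/J^2$ with the regular sections of its conormal bundle.
By (b) again, the stabilizer of $c$ is closed under complex conjugation, so it fixes $\overline c$.
Hence $hc\mapsto h\overline c$ (for $h\in\Gamma$) is a well-defined regular map on $\Gamma c$.
As $c$ is minimal, it is a $\Gamma$-invariant section of the conormal bundle.
As $\Gamma$ is reductive, this section lifts to a $\Gamma$-invariant $q\in J$.
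So $\nabla q(c)=\overline c$.

Let $\overline q$ arise from $q$ by conjugating the coefficients.
Then
\begin{equation}
\nabla\overline q(c)=\overline{\nabla q(gc)}=\overline{g\overline c}=gc=\overline c.
\end{equation}
So $\overline c$ is the gradient at $c$ of the real invariant $\frac12(q+\overline q)$.
Also, $c$ is the gradient at $c$ of $w\mapsto\frac12\langle w,w\rangle$.
Half the sum and half the difference of these two invariants, minus their (real) values at $c$, give $q_1$ and $q_2$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s6}

Necessity follows in all cases from \eqref{der} and \eqref{small}.

For sufficiency, note that in all cases $M_{f,k}$ or $M^-_{f,k}$ is positive semidefinite.
So $n:=f(\cir)$ is an integer by Lemma \ref{int}.
Take $\gamma$ as in Lemma \ref{onto}.
Since $\gamma\in A_k\cap I_n$, \eqref{pair} gives $f(\gamma\vee_k\gamma)=0$.
By positive semidefiniteness and \eqref{same}, $f(\gamma\vee_k\alpha)=0$ for all $\alpha\in A$.
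Hence $f$ vanishes on $I_n$, and therefore on $\ker p_n$.
By \eqref{fft} and (a), there is a minimal vector $c=y+\ii z$, with $y,z\in W_n$, such that $f(\alpha)=p_n(\alpha)(c)$ for all $\alpha\in\oR[\GG]$.

Take $g,q_1,q_2$ as in Lemma \ref{grad}.
Then $\langle y,z\rangle=\langle gy,gz\rangle=-\langle y,z\rangle$, so $y\perp z$.
By \eqref{fft}, $q_1^{k-1}q_2=p_n(\alpha)$ for some $\alpha$.
As all $k$ factors vanish at $c$,
\begin{equation}\label{prod}
\nabla^kp_n(\alpha)(c)=(k-1)!\sum_{j=1}^ky^{\otimes(j-1)}\otimes\ii z\otimes y^{\otimes(k-j)}.
\end{equation}
The terms in this sum are orthogonal.
So by \eqref{der},
\begin{equation}\label{neg}
f(\alpha\vee_k\alpha)=-k\,(k-1)!^2\,\|y\|^{2k-2}\|z\|^2.
\end{equation}
Under the conditions of Theorem \ref{t1}, this gives $y=0$ or $z=0$.
Since $\|y\|^2-\|z\|^2=f(\vartheta)\geq0$, we have $z=0$ in either case.
This proves Theorem \ref{t1}.

For Theorem \ref{t2}, write $c=s+a$, and let $y^-,z^-$ be the alternating parts of $y,z$.
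Since $gy^-=y^-$ and $gz^-=-z^-$, they are orthogonal.
Projecting \eqref{prod} gives \eqref{neg} for the signed join, with $y^-,z^-$ in place of $y,z$.
In both (i) and (ii) we have $\|y^-\|^2-\|z^-\|^2=f(\vartheta^-)\geq0$.
So $z^-=0$, that is, $a$ is real.
If $f$ is antisymmetric, then $f(G)=f(G^-)=f_a(G)$ for each $G$, which proves (i).

In (ii), the case $n=0$ is trivial, so assume $n\geq6$.
It remains to show that the imaginary part $z\in W_n^+$ of $s$ is $0$.
Identify $W_n^+$ with the space of cubic forms on $\oR^n$.
The traceless tensors in it, that is, the harmonic cubics, form an irreducible $O(n)$-module $W^0$.
Define an $O(n)$-equivariant polynomial map $\Phi:W_n^-\to W_n^+$, homogeneous of degree $7$, by
\begin{equation}
\Phi(b)(v):=b\big(v,L(b)v,L(b)^2v\big)\qquad(b\in W_n^-,\ v\in\oR^n).
\end{equation}
Then
\begin{equation}\label{span}
\text{the linear span of $\Phi(W_n^-)$ contains $W^0$.}
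\end{equation}
Indeed, let $b_{124}=1$, $b_{235}=2$, $b_{136}=3$, and let all other $b_{ijl}$ with $i<j<l$ be $0$.
Then $L(b)$ is diagonal, and its first six diagonal entries $L_1,\ldots,L_6$ are $20,10,26,2,8,18$.
So
\begin{equation}
\Phi(b)(v)=\sum_{i<j<l}b_{ijl}(L_j-L_i)(L_l-L_i)(L_l-L_j)\,v_iv_jv_l
\end{equation}
is a nonzero harmonic cubic.
As $W^0$ is irreducible, \eqref{span} follows.

Next, let $\Psi:W_n^+\to W_n^+$ be any $O(n)$-equivariant polynomial map.
We claim:
\begin{equation}\label{claim}
\text{if $\Psi(s)=\ii w$ with $w$ real, then $w\perp W^0$.}
\end{equation}
To see this, consider the invariant $q(s'+a'):=\langle\Psi(s'),\Phi(a')\rangle$ on $W_n$.
It is homogeneous of degree $7$ in $a'$.
Hence $\nabla_-^7q(c)=\ii T$, where $T$ is the constant real tensor of seventh derivatives of $\langle w,\Phi(.)\rangle$.
By \eqref{fft} and \eqref{der}, positive semidefiniteness of $M^-_{f,7}$ gives $-\|T\|^2\geq0$.
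So $\langle w,\Phi(.)\rangle=0$, and \eqref{span} implies \eqref{claim}.

Since $a$ is real, $\langle\xi s,\overline s\rangle=\langle\xi c,\overline c\rangle-\langle\xi a,a\rangle=0$ for all $\xi$.
So $s$ is minimal.
Every invariant on $W_n^+$ is also an invariant on $W_n$, and hence is real at $s$.
So Lemma \ref{grad} applies to $s$ with $U=W_n^+$, and the gradient of the resulting $q_2$ is an equivariant polynomial map $\Psi$ with $\Psi(s)=\ii z$.
By \eqref{claim}, $z\perp W^0$.

Finally, let $v:=\tr z$, that is, $v_j=\sum_lz_{jll}$.
The equivariant map $(\tr\Psi)^{\otimes3}$ takes the value $-\ii v^{\otimes3}$ at $s$.
So by \eqref{claim}, all harmonic cubics vanish at $v$.
Considering the rotations of $x_1^3-3x_1x_2^2$, we find $v=0$.
Thus $z\in W^0$, and hence $z=0$.
\qed

\section{Sharpness}\label{s7}

Parts (i) and (ii) of Theorem \ref{t3} rest on the following counting argument.
Let $S_{3j}$ act orthogonally on a real inner product space.
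Call a vector {\em skew on} $K\subseteq[3j]$ if each transposition within $K$ changes its sign.

\begin{lemma}\label{skew}
If $v$ is skew on two disjoint sets $K_1,K_2$, each of size at least $j+3$, then $v$ is orthogonal to all $Q_j$-invariant vectors.
\end{lemma}

\begin{proof}
As $|K_1\cup K_2|\geq2j+6$, at least six of the $j$ triples are contained in $K_1\cup K_2$.
Two of these have the same number of elements in $K_1$.
Their partitions into $K_1$ and $K_2$ then agree up to rotation.
So some $\pi\in Q_j$ exchanges these two triples and is a product of three transpositions, each within $K_1$ or within $K_2$.
Hence $\pi v=-v$.
\end{proof}

The module $S^{2\lambda}$ is spanned by polytabloids, and these are skew on their first two columns, both of size $\ell(\lambda)$.
So Lemma \ref{skew} implies
\begin{equation}\label{tall}
A^\lambda=0\qquad\text{if $\lambda\vdash3j/2$ and $\ell(\lambda)>j+2$.}
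\end{equation}
Note also that $h_\lambda(x)>0$ if $\ell(\lambda)\leq k+2$ and $x>k+1$.

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $f(\cir):=t$, and $f(G):=0$ for all other 3-graphs.
As $t\notin\oZ$, this is not a partition function.
Nonzero entries of $M_{f,j}$ and $M^-_{f,j}$ occur only for graphs with exactly $j$ vertices.
So both matrices vanish for odd $j$.
For even $j\leq k$ and $\alpha\in A_j$, \eqref{pair} and \eqref{tall} give
\begin{equation}\label{triv}
f(\alpha\vee_j\alpha)=j!\sum_\lambda h_\lambda(t)[\alpha_\lambda,\alpha_\lambda]\geq0.
\end{equation}
Since $\alpha\vee_j^-\alpha=\alpha^-\vee_j\alpha^-$ for $\alpha\in A_j$, the same holds for the signed join.

(ii) For $x,y\in\oR$, define $f^{x,y}(\cir):=1+x+y$.
For any other 3-graph $G$, let $f^{x,y}(G):=\sum_Fx^{\comp(F)}$, where $F$ ranges over the 2-factors of $G$ and $\comp(F)$ is the number of cycles of $F$.

First let $x$ and $y$ be positive integers.
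Take the colour set $\{0\}\cup X\cup Y$, a disjoint union with $|X|=x$ and $|Y|=y$.
Let $c$ be $1$ on the permutations of $(0,i,i)$ with $i\in X$, and $0$ elsewhere.
Then $f^{x,y}=f_c$.

A {\em pattern} $P$ consists of disjoint sets $Z_1,Z_2\subseteq[3j]$ and a perfect matching on each of them.
Consider the colourings of $[3j]$ that give each matched pair in $Z_1$ one colour from $X$, each matched pair in $Z_2$ one colour from $Y$, and all other points colour $0$.
Let $T_P$ be the indicator tensor of this set of colourings.
The Gram matrix $B(x,y)$ of the $T_P$ is block diagonal, with blocks $B_{Z_1}(x)\otimes B_{Z_2}(y)$.

Delete $j$ vertices from $G\in\GG'$, and group the colourings of what remains according to which edges get a colour in $\{0\}$, in $X$, and in $Y$.
In a colouring of nonzero weight, the edges of the last two kinds form monochromatic cycles, and monochromatic paths between open ends.
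So the resulting tensor is a combination of the $T_P$ whose coefficients are polynomials in $x,y$.
Summing over all sequences of $j$ vertices and projecting, we obtain $\nabla^jp_{1+x+y}(G)(c)=\sum_Pu_G(P)T_P$, where $u_G$ is a $Q_j$-invariant vector of polynomials in $x,y$.
By \eqref{der},
\begin{equation}\label{gram}
f^{x,y}(G\vee_jH)=u_G\T B(x,y)\,u_H.
\end{equation}
Both sides are polynomials, so \eqref{gram} holds for all real $x,y$.
The same holds for the signed join, with other $Q_j$-invariant vectors $u_G$.

By \eqref{hw}, each block of $B(x,y)$ splits orthogonally into spaces $S^{2\lambda}\otimes S^{2\mu}$, on which it acts as $h_\lambda(x)h_\mu(y)$.
By Lemma \ref{skew}, $u_G$ is orthogonal to those with $\ell(\lambda)>j+2$ or $\ell(\mu)>j+2$.
So if $j\leq k$ and $x,y>k+1$, both $j$-join matrices of $f^{x,y}$ are positive semidefinite.

Now take $f:=f^{x,y}$ with $x:=k+\frac32$ and $y:=t-1-x\geq k+\frac32$.
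For $r\geq1$, let $N_r$ be the ring of $r$ digons, oriented so that $f_w(N_r)=\tr L(w)^r$ for each vertex model $w$.
For the model $c$ above, $L(c)$ is diagonal, with entry $x$ at $0$, entries $2$ on $X$, and entries $0$ on $Y$.
By polynomiality, $f(N_r)=x^r+x\,2^r$ for all $r\geq1$.
If $f=f_w$, then $L(w)$ would have eigenvalue $2$ with multiplicity $x$, which is not an integer.

(iii) Let $e$ be a unit vector in $\oR^t$, and let $f$ be the partition function of the complex tensor $c:=\ii e^{\otimes3}$.
So $f(\cir)=t$, and $f(G)=(-1)^{|V(G)|/2}$ for all other 3-graphs.
As $f(\vartheta)=-1$, it is not a real partition function.
We show that
\begin{equation}\label{even}
p_t(G)(e^{\otimes3}+a)=p_t(G)(e^{\otimes3}-a)\qquad\text{for all $G\in\GG'$ and $a\in W_t^-$.}
\end{equation}
We can assume that $G$ has no component $\cir$, and then, embedding $\oR^t$ in $\oR^5$, that $t=5$.
By Hodge duality and the normal form of skew matrices, there is an orthonormal basis $b_1,\ldots,b_5$ such that $a$ is a linear combination of $b_1\wedge b_2\wedge b_5$ and $b_3\wedge b_4\wedge b_5$.
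After rotating the pairs $b_1,b_2$ and $b_3,b_4$ in their planes, $e$ is orthogonal to $b_2$ and $b_4$.
The orthogonal map that negates $b_2,b_4$ and fixes $b_1,b_3,b_5$ then fixes $e$ and negates $a$.
This proves \eqref{even}.

Now $\nabla^j_-p_t(G)(c)=\ii^{|V(G)|-j}\,\nabla^j_-p_t(G)(e^{\otimes3})$.
This is real for even $j$, and by \eqref{even} it is $0$ for odd $j$.
So by \eqref{der}, each $M^-_{f,j}$ is a Gram matrix of real vectors.
\end{proof}

We finally note that the two sign conditions in Theorem \ref{t1} cannot be omitted.
If $c$ is real and nonzero and $k$ is even, then $M_{f_{\ii c},k}$ is positive semidefinite by \eqref{der}, whereas $f_{\ii c}(\vartheta)<0$.
If $4$ divides $k$, then the $h_\lambda$ with $\lambda\vdash3k/2$ are monic of even degree, so \eqref{triv} with $j=k$ also holds for all sufficiently negative $t$.

\end{document}
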